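\documentclass[a4paper,UKenglish]{lipics-v2019}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\pfa}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title{Commutative Probabilistic Automata with Linear Ambiguity or Three Letters}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Quantitative automata}
\keywords{Probabilistic finite automata, ambiguity, commuting matrices, undecidability}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Bell proved that cut-point emptiness is undecidable for polynomially ambiguous Probabilistic Finite Automata (PFA) with commuting transition matrices, and asked whether quadratic ambiguity is enough. We show that it is, for strict and non-strict cut-points. When we ask for a word whose probability is below, at most, or equal to the cut-point, even linear ambiguity is enough. For the first of these relations this is optimal, subject to Schanuel's conjecture. We also show that emptiness is undecidable for polynomially ambiguous commutative PFA over three letters. The best bound that we know for Hilbert's tenth problem gives five letters, and the unary case is decidable. In all of these results the initial distribution is the only input. The proofs rest on two encodings of arithmetic in a single inequality, one using linear forms in logarithms and the other using central binomial coefficients.
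\end{abstract}

\section{Introduction}

A Probabilistic Finite Automaton (PFA), as introduced by Rabin \cite{Ra63}, associates a stochastic matrix with each letter of an alphabet, and thereby an acceptance probability $f_\pfa(w)$ with each word $w$. The \emph{emptiness problem} asks whether some word has a probability on a prescribed side of a cut-point $\lambda$. It is undecidable \cite{Paz}, and Rote \cite{Ro24} has shown that this is so for small fixed transition matrices, with only the initial distribution given as input.

One way to look for decidable cases is to limit the \emph{ambiguity}, which is the number of accepting runs on a word. Fijalkow, Riveros and Worrell \cite{FR17} showed that the existence of a word with $f_\pfa(w)>\lambda$ is decidable for finitely ambiguous PFA. Daviaud et al.\ \cite{DJ18} showed the same for $f_\pfa(w)<\lambda$, subject to Schanuel's conjecture, and proved that emptiness is undecidable for linearly ambiguous PFA. Their undecidability result places no restriction on the order of the input letters.

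Another way is to require that the transition matrices commute. A word then carries no information beyond one natural number per letter. Bell \cite{Be19} imposed both restrictions and proved that emptiness is undecidable for polynomially ambiguous commutative PFA, and hence over letter monotonic languages. He also obtained undecidability for noncommutative binary PFA over bounded languages. Bell and Semukhin \cite{BS23} later proved that emptiness for polynomially ambiguous PFA is in EXPTIME for one letter and is NP-hard for two commuting letters.

Bell's automaton evaluates a polynomial taken from Hilbert's tenth problem, so its parameters are tied to those of the polynomial. Its degree of ambiguity is at least the degree of the polynomial. Since solvability of a quadratic equation in natural numbers is decidable \cite{GS04}, this route does not reach quadratic ambiguity, which is posed as an open problem in \cite{Be19}. The automaton also needs one letter per unknown. Matiyasevich's bound of nine unknowns (see \cite{Jo82}) was recently lowered to eight by Sun \cite{Su26a}, and then to five integer unknowns by Sun and Xie, as reported in \cite{Su26b}. Multiplying over all choices of signs turns integer unknowns into natural ones, so this gives five letters.

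\subsection{Our Contributions}

We improve both parameters. Fix any rational cut-point $\lambda\in(0,1)$. For a relation $\bowtie$, let $L_{\bowtie\lambda}(\pfa)=\{w \mid f_\pfa(w)\bowtie\lambda\}$. As in the proof in \cite{Be19}, we consider all four inequalities, and we add equality.

\begin{theorem}\label{ambThm}
Emptiness of $L_{\bowtie\lambda}(\pfa)$ is undecidable:
\begin{enumerate}
\item for linearly ambiguous commutative PFA, when $\bowtie$ is one of $<$, $\leq$, $=$;
\item for quadratically ambiguous commutative PFA, when $\bowtie$ is one of $>$, $\geq$.
\end{enumerate}
In each case the alphabet, the final states and the transition matrices can be fixed, and the matrices are upper-triangular.
\end{theorem}

This answers Bell's question for every relation. By the result of \cite{DJ18} quoted above, linear ambiguity cannot be lowered to finite ambiguity for the relation $<$ unless Schanuel's conjecture fails.

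\begin{theorem}\label{threeThm}
For each $\bowtie$ among $<$, $\leq$, $>$, $\geq$, emptiness of $L_{\bowtie\lambda}(\pfa)$ is undecidable for polynomially ambiguous commutative PFA over three letters. For equality, four letters suffice. Again the final states and the upper-triangular transition matrices can be fixed.
\end{theorem}

The two theorems also sharpen the binary part of Bell's theorem, replacing bounded languages by letter monotonic ones.

\begin{corollary}\label{binCor}
If commutativity is dropped, then Theorem~\ref{ambThm} holds over the alphabet $\{a,b\}$ with inputs restricted to a fixed letter monotonic language. Likewise, for each of the four inequalities, emptiness is undecidable for polynomially ambiguous binary PFA over $a^*b^*a^*$.
\end{corollary}

The difficulty in both theorems is that a commutative PFA tests just one inequality, whose exponents are linear in the letter counts. For Theorem~\ref{ambThm}, the letter counts may appear outside exponents only linearly, and only with positive coefficients. We use this allowance for a single upper bound on the length of the word. Such a bound turns out to be enough to convert approximate identities between products of powers of $2$, $3$ and $5$ into exact nonlinear relations between letter counts. For Theorem~\ref{threeThm}, two letters are spent on exponents, so every remaining integrality and divisibility condition has to be enforced through the third.

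We do not settle linear ambiguity for $>$ and $\geq$, nor the case of two commuting letters. In Section~\ref{concSec} we show that an algorithm for either would solve a known open problem.

\section{Preliminaries}

\subsection{Linear Algebra}

We write $\N=\{0,1,2,\ldots\}$, and $|\bx|$ for the sum of the entries of $\bx\in\N^k$. The direct sum and Kronecker product of matrices are written $\oplus$ and $\otimes$. Both preserve upper-triangularity, and they satisfy $(A\oplus B)(C\oplus D)=AC\oplus BD$ and $(A\otimes B)(C\otimes D)=AC\otimes BD$.

Let $\mathbf 1$ be the all-one column vector. If $N$ is a nonnegative square matrix with row sums at most $1$, then
\[
\widehat N=\begin{pmatrix}N&\mathbf 1-N\mathbf 1\\ 0&1\end{pmatrix}
\]
is row stochastic. We call its last state the \emph{sink}. Block multiplication gives $\widehat{N}\,\widehat{N'}=\widehat{NN'}$, so commuting matrices still commute after a sink is added.

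\subsection{Probabilistic Finite Automata and Ambiguity}

A PFA over $\Sigma=\{1,\ldots,k\}$ is a triple $\pfa=(\mathbf u,\{M_a\}_{a\in\Sigma},\mathbf v)$. Here $\mathbf u$ is a rational probability distribution on the states, each $M_a$ is a rational row stochastic matrix, and the $0$-$1$ vector $\mathbf v$ marks the final states. We put $f_\pfa(w_1\cdots w_\ell)=\mathbf u^TM_{w_1}\cdots M_{w_\ell}\mathbf v$. The PFA is \emph{commutative} if the $M_a$ commute. In that case $f_\pfa(w)$ depends only on the Parikh vector $\psi(w)\in\N^k$, which counts the occurrences of each letter. Following \cite{Be19}, a language is \emph{letter monotonic} if it is contained in $c_1^*\cdots c_m^*$ for some letters $c_i$, not necessarily distinct.

A run is \emph{accepting} if it has positive probability and ends in a final state. A PFA has \emph{ambiguity of degree at most $d$} if every nonempty word $w$ has $O(|w|^d)$ accepting runs. It is \emph{linearly}, \emph{quadratically} or \emph{polynomially} ambiguous if this holds for $d=1$, for $d=2$, or for some $d$, respectively.

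\subsection{Exponential Polynomials}

A \emph{monomial of degree $d$} on $\N^k$ is a function
\begin{equation}\label{monomial}
\mu(\bx)=\rho_1^{x_1}\cdots\rho_k^{x_k}\;x_{j_1}\cdots x_{j_d},
\end{equation}
where the $\rho_a$ are positive rationals and the indices $j_s$ may repeat. An \emph{exponential polynomial} is a rational linear combination of monomials. Those which use only monomials of degree $0$ form a ring, and we call them \emph{purely exponential}. A \emph{family} is a sequence $(F_n)_{n\in\N}$ of linear combinations of one fixed finite list of monomials, with rational coefficients computable from $n$.

The next lemma adapts the construction of \cite{Be19}, including its exchange of final and non-final states for negative terms. We allow arbitrary bases $\rho_a$ and keep track of the ambiguity.

\begin{lemma}\label{realise}
Let $(F_n)$ be a family on $\N^k$ whose monomials have degree at most $D$, and whose monomials of degree exactly $D$ have nonnegative coefficients for all $n$. There are commuting upper-triangular stochastic matrices $M_1,\ldots,M_k$, a final vector $\mathbf v$ and a rational $\theta>0$ with the following property. From $n$ one can compute a distribution $\mathbf u_n$ and a rational $\varepsilon_n>0$ such that $\pfa_n=(\mathbf u_n,\{M_a\},\mathbf v)$ has ambiguity of degree at most $D$ and
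\[
f_{\pfa_n}(w)=\lambda+\varepsilon_n\theta^{|w|}F_n(\psi(w))\qquad\text{for all words }w.
\]
\end{lemma}

\begin{proof}
Choose $\theta$ so that $2^D\theta\rho_a\leq1$ for every base $\rho_a$ that occurs. Consider a monomial~(\ref{monomial}). Let $U_{s,a}=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ if $j_s=a$, and let $U_{s,a}$ be the $2\times2$ identity otherwise. Define
\[
N_a=\theta\rho_a\,U_{1,a}\otimes\cdots\otimes U_{d,a},
\]
which is the $1\times1$ matrix $(\theta\rho_a)$ if $d=0$. These matrices commute, are upper-triangular, and have row sums at most $1$. The top right entry of their product along $w$ is $\theta^{|w|}\mu(\psi(w))$.

The states of the matrices $\widehat N_a$ are the elements of $\{0,1\}^d$ and the sink. We start at $(0,\ldots,0)$. No transition decreases a coordinate, so a run changes state at most $d$ times outside the sink, and at most $d+1$ times in all. We take two copies of this automaton.
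\begin{itemize}
\item In the \emph{positive} copy only $(1,\ldots,1)$ is final. It computes $\theta^{|w|}\mu(\psi(w))$ and has $O(|w|^d)$ accepting runs.
\item In the \emph{negative} copy exactly the other states are final. It computes $1-\theta^{|w|}\mu(\psi(w))$ and has $O(|w|^{d+1})$ accepting runs.
\end{itemize}
Let $M_a$ be the direct sum of both copies for all monomials, together with two isolated absorbing states, one final and one not.

Write $F_n=\sum_\mu c_\mu\mu$. Let $c^+$ and $c^-$ be the sums of $|c_\mu|$ over the positive and the negative coefficients, respectively. Choose $\varepsilon_n>0$ with $\varepsilon_nc^-\leq\lambda$ and $\varepsilon_nc^+\leq1-\lambda$. For each $c_\mu\ne0$, put initial mass $\varepsilon_n|c_\mu|$ on the start of the copy for $\mu$ which has the sign of $c_\mu$. Put mass $\lambda-\varepsilon_nc^-$ on the isolated final state and $1-\lambda-\varepsilon_nc^+$ on the other isolated state. This is a distribution, and summing the contributions gives the stated formula. A negative copy receives mass only if $d<D$, which gives the bound on ambiguity.
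\end{proof}

Thus $L_{\bowtie\lambda}(\pfa_n)$ is nonempty if and only if $F_n(\bx)\bowtie0$ for some $\bx\in\N^k$. Every family satisfies the hypothesis once $D$ exceeds the degrees of all its monomials.

\subsection{Undecidable Problems}

Throughout the paper, $\A\subseteq\N$ is a fixed recursively enumerable set which is not recursive. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $D_\A$ such that
\begin{equation}\label{dprm}
n\in\A\iff D_\A(n,z_1,\ldots,z_\nu)=0\text{ for some }z_1,\ldots,z_\nu\in\N.
\end{equation}
We also need a form of this problem in which one only multiplies by powers of two. It is a variant of a theorem of Pheidas \cite{Ph87}, and the congruence used in the proof is classical.

\begin{lemma}\label{normalform}
There is a finite system $\E$ of equations in unknowns $x_1,\ldots,x_t\in\N$, each of one of the forms
\[
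x_i=1,\qquad x_i=x_j+x_l,\qquad x_i=2^{x_j}x_l,
\]
such that $n\in\A$ if and only if $\E$ has a solution with $x_1=n$.
\end{lemma}

\begin{proof}
With auxiliary unknowns, such systems express any equation or inequality between terms built from unknowns and constants by addition and by multiplication by $2^s$, where $s$ is an unknown. After expanding and moving negative terms to the other side, they therefore express the following relation $\Pi(s,k,\tau)$:
\[
s\geq1,\qquad k+\tau+1<2^s,\qquad \exists u\in\N:\ 2^\tau=1+k(2^s-1)+u(2^s-1)^2.
\]
Suppose that it holds, and put $q=2^s-1$. Since $q\mid2^\tau-1$, we have $\tau=sk'$ for some $k'\in\N$. Then $2^\tau=(1+q)^{k'}\equiv1+k'q\pmod{q^2}$, so $k\equiv k'\pmod q$. Both $k$ and $k'$ are less than $q$, and hence $\tau=sk$. Conversely, for fixed $k$, the binomial theorem shows that $\Pi(s,k,sk)$ holds for all large $s$.

It follows that $z=xy$ if and only if $\Pi(s,x,\tau)$ and $\Pi(s+y,x,\tau+z)$ hold for some $s,\tau\in\N$. We can thus express multiplication, and so also~(\ref{dprm}).
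\end{proof}

\section{Cut-point languages for linearly and quadratically ambiguous commutative PFA}

We use the following case of the Baker--Feldman lower bound for linear forms in logarithms. The linear form in it is nonzero by unique factorisation.

\begin{theorem}[{\cite[Theorem 3.1]{Ba75}}]\label{baker}
There is a positive integer $C$ such that, for all integers $b_1,b_2,b_3$, not all zero, and all $B\geq\max\{2,|b_1|,|b_2|,|b_3|\}$,
\[
|b_1\log2+b_2\log3+b_3\log5|\geq B^{-C}.
\]
\end{theorem}

In the other direction we only need an elementary approximation.

\begin{lemma}\label{approx}
There is an infinite set $\Omega$ of positive integers such that, for all $\omega\in\Omega$ and $x\in\N$, there are $p,q\in\N$ with $p,q\leq\omega+2x+1$ and $|\log(5^x2^p3^{-q})|\leq2/\omega$.
\end{lemma}

\begin{proof}
The number $\alpha=\log2/\log3$ is irrational. Hence there are infinitely many $\omega$ such that $|\alpha-a/\omega|<\omega^{-2}$ for some integer $a$ coprime to $\omega$. Put $\beta=x\log5/\log3$. As $p$ ranges over $0,\ldots,\omega-1$, the numbers $pa/\omega$ cover all multiples of $1/\omega$ modulo $1$. For one such $p$, the number $\beta+p\alpha$ is therefore within $1/(2\omega)+1/\omega$ of its nearest integer $q$. We have $0\leq q\leq\omega+2x+1$, and the claim follows since $\frac32\log3<2$.
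\end{proof}

\subsection{Proof of Theorem~\ref{ambThm}}

\begin{proof}
We first describe the idea. A linear equation can be tested inside an exponent, so the problem is to test $x_i=2^{x_j}x_l$. We multiply $5^{x_l}$ and $5^{x_i}$ by powers of $2$ and $1/3$ to get numbers $u$ and $u'$ close to $1$, and we ask whether $\log u'=2^{x_j}\log u$. Near $1$ the logarithm is well approximated by a fixed polynomial, so a purely exponential expression can test this identity up to a small error. Once the letter counts are bounded, Theorem~\ref{baker} forces a small error to be zero. (Truncated $p$-adic elliptic logarithms play a comparable role in recent work on Hilbert's tenth problem over $\Q$; see \cite{Su26b}.)

\medskip\noindent{\bf Encoding the system in one inequality} -
Put $N=3C+2$ and
\[
T(u)=\sum_{s=1}^N\frac{(-1)^{s-1}}{s}(u-1)^s.
\]
Bounding the tail of the logarithmic series by a geometric series gives
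\begin{equation}\label{taylor}
|\log u-T(u)|\leq|u-1|^{N+1}\qquad\text{if }|u-1|\leq\tfrac12.
\end{equation}

Take the system $\E$ of Lemma~\ref{normalform} and add the equation $x_1=n$. Our vector $\bz$ of natural variables consists of $x_1,\ldots,x_t$, a variable $m$, and four fresh variables $p,q,p',q'$ for each equation of the form $x_i=2^{x_j}x_l$. Write $H=2^{m+1}$. We make a list of expressions as follows.
\begin{itemize}
\item For each linear equation, written as $\ell(\bx)=0$ with $\ell$ the difference of its two sides, we list $3(2^{\ell(\bx)}-1)$.
\item For each equation $x_i=2^{x_j}x_l$, we put $u=5^{x_l}2^p3^{-q}$ and $u'=5^{x_i}2^{p'}3^{-q'}$, and we list
\begin{equation}\label{tests}
2^{x_j}/H,\qquad H(u-1),\qquad H(u'-1),\qquad H^N\bigl(T(u')-2^{x_j}T(u)\bigr).
\end{equation}
\end{itemize}
All of these are purely exponential. Let $S_n(\bz)$ be the sum of their squares, and define
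\[
F_n(\bz)=|\bz|+H^2\bigl(S_n(\bz)-1\bigr).
\]
The parameter $n$ enters only through the coefficient $2^{-n}$, so $(F_n)$ is a family. Its only monomials of positive degree are the summands of $|\bz|$, each with coefficient $1$.

\medskip\noindent{\bf If $F_n(\bz)\leq0$ for some $\bz$, then $n\in\A$} -
The inequality gives $|\bz|\leq H^2$ and $S_n(\bz)\leq1$. Thus every listed expression has absolute value at most $1$. For a nonzero integer $\ell$ we have $3|2^\ell-1|\geq\frac32$, so all linear equations hold.

Now consider an equation $x_i=2^{x_j}x_l$. From~(\ref{tests}) we have $2^{x_j}\leq H$ and $|u-1|,|u'-1|\leq1/H\leq\frac12$. Let
\[
\Lambda=\log u'-2^{x_j}\log u=(x_i-2^{x_j}x_l)\log5+(p'-2^{x_j}p)\log2-(q'-2^{x_j}q)\log3.
\]
By~(\ref{taylor}) and the last expression of~(\ref{tests}),
\[
|\Lambda|\leq H^{-N}+H^{-N-1}+H\cdot H^{-N-1}\leq3H^{-N}<H^{-3C},
\]
where we used $H\geq2$. Each of the three bracketed coefficients of $\Lambda$ is a difference of two integers in $[0,H^3]$. By Theorem~\ref{baker} with $B=H^3$, all three are zero. In particular $x_i=2^{x_j}x_l$. So $\E$ has a solution with $x_1=n$.

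\medskip\noindent{\bf If $n\in\A$, then $F_n(\bz)<0$ for some $\bz$} -
Fix a solution $\bx$ of $\E$ with $x_1=n$, and let $\omega\to\infty$ in $\Omega$. Implied constants may depend on $\bx$. Choose $m$ with $\omega^{2/3}\leq H<2\omega^{2/3}$. For each equation $x_i=2^{x_j}x_l$, take $p,q$ from Lemma~\ref{approx} applied to $x_l$, and set $p'=2^{x_j}p$ and $q'=2^{x_j}q$.

Then $\log u'=2^{x_j}\log u$, and both $u-1$ and $u'-1$ are $O(1/\omega)$. By~(\ref{taylor}), $T(u')-2^{x_j}T(u)=O(\omega^{-N-1})$. Hence all four expressions in~(\ref{tests}) tend to $0$. Those for the linear equations are equal to $0$, so $S_n(\bz)\to0$. Finally $|\bz|=O(\omega)$ while $H^2\geq\omega^{4/3}$. Therefore $F_n(\bz)/H^2\to-1$.

\medskip\noindent{\bf Passing to automata} -
We have shown that $F_n$ takes a negative value if $n\in\A$, and is everywhere positive otherwise. Lemma~\ref{realise} applies to $(F_n)$ with $D=1$, which proves the theorem for $<$ and $\leq$. It applies to $(-F_n)$ with $D=2$, which proves the theorem for $>$ and $\geq$.

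\medskip\noindent{\bf Equality} -
Here no approximation is needed. We now take $\bz=(x_1,\ldots,x_t,\bar x_1,\ldots,\bar x_t,m)$. Let $G_0,\ldots,G_e$ consist of $x_1-n$, of $x_i+\bar x_i-2^m$ for every $i$, and of
\[
x_i-1,\qquad x_j+x_l+\bar x_i-2^m,\qquad 2^{x_j}x_l+\bar x_i-2^m
\]
for the equations of $\E$ of the three respective forms. They have a common zero if and only if $n\in\A$. Each $G_s$ is a difference of two integers in $[0,(n+1)4^{|\bz|}]$, so $|G_s|<W$ for $W=(n+2)4^{|\bz|}$. Consequently $\sum_sW^sG_s$ vanishes only when every $G_s$ does, since otherwise $W$ would divide the first nonzero $G_s$. These sums form a family whose monomials have degree at most $1$, and those of degree $1$ have positive coefficients. Lemma~\ref{realise} with $D=1$ completes the proof.
\end{proof}

\section{Cut-point languages for commutative PFA over three letters}

Exponential Diophantine representations with very few unknowns go back to Matiyasevich and to Jones and Matiyasevich \cite{JM82}. Their exponents are themselves nonlinear expressions, so Lemma~\ref{realise} does not apply to them. We need a representation whose exponents are just the unknowns.

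Our starting point is the coding of a Diophantine equation by a central binomial coefficient, which comes from the nine unknowns theorem \cite{Jo82}; see also \cite[Proposition 2.1]{Su26a}. We include a proof because we need to control a leading coefficient. Write $C_r=\binom{2r}{r}$.

\begin{lemma}\label{coding}
There are positive integers $\gamma,\kappa$, a computable function $h:\N\to\N$ with $h\geq8$, and an integer polynomial $P(n,b,g)$, of positive degree in $g$ and with leading coefficient $1-b^\kappa$ in $g$, such that the following hold.
\begin{enumerate}
\item Let $b\geq h(n)$ be a power of two, let $g$ be an integer with $|g|<b^\gamma$, and let $r=P(n,b,g)$. Then $r\geq0$, and if $b^{5\kappa}\mid C_r$ then $n\in\A$.
\item If $n\in\A$, then for every sufficiently large power of two $b$ there is an integer $g$ with $0\leq g\leq b^{\gamma-1}$ such that $r=P(n,b,g)$ satisfies $r\geq b$ and $b^{5\kappa}\mid C_r$.
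\end{enumerate}
\end{lemma}

\begin{proof}
Write the polynomial of~(\ref{dprm}) as $\sum_\alpha a_\alpha(n)z_1^{\alpha_1}\cdots z_\nu^{\alpha_\nu}$, summed over $\alpha\in\N^\nu$ with $|\alpha|\leq\delta$, where $\delta,\nu\geq1$. Put $e_i=(\delta+1)^i$ and $\ell=\delta e_\nu$. The numbers $e(\alpha)=\sum_i\alpha_ie_i$ are distinct and at most $\ell$. For an indeterminate $B$, define
\[
Q_n(B)=\sum_\alpha\alpha_1!\cdots\alpha_\nu!\,(\delta-|\alpha|)!\;a_\alpha(n)B^{\ell-e(\alpha)}.
\]
By the multinomial theorem,
\begin{equation}\label{digits}
\Bigl(1+\sum_iz_iB^{e_i}\Bigr)^\delta Q_n(B)=\sum_jc_jB^j\qquad\text{with }c_\ell=\delta!\,D_\A(n,z_1,\ldots,z_\nu).
\end{equation}
Let $\|Q_n\|$ be the sum of the absolute values of the coefficients of $Q_n$. If $0\leq z_i<b$ for all $i$, then $|c_j|\leq(\nu b)^\delta\|Q_n\|$. Put $h(n)=2\nu^\delta\|Q_n\|+8$, and from now on let
\[
B=b^{\delta+1},\qquad G=B^{e_\nu+1}=b^\gamma,\qquad V=G^\delta B^{\ell+1},\qquad W=G^{2\delta}B^{\ell+2}=b^\kappa,
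\]
which defines $\gamma$ and $\kappa$. For $b\geq h(n)$ the above bound gives $2|c_j|<B$. Set
\begin{align*}
S_1&=2G+g,&T_1&=2G-1-(b-1)\textstyle\sum_iB^{e_i},\\
S_2&=2(1+g)^\delta Q_n(B)+B^\ell+2V,&T_2&=2(B-1)B^\ell.
\end{align*}
Finally let $P=\sum_{j=0}^7P_jW^j$, where $P_0,\ldots,P_7$ are, in order,
\begin{gather*}
g^{2\delta},\quad W-1-g^{2\delta},\quad S_1+T_1,\quad W-1-S_1,\quad W-1-T_1,\\
S_2+T_2,\quad W-1-S_2,\quad W-1-T_2.
\end{gather*}
As a polynomial in $g$, it has degree $2\delta$ and leading coefficient $1-W=1-b^\kappa$.

Let $b\geq h(n)$ be a power of two and let $g$ be an integer with $|g|<G$. Then $|(1+g)^\delta Q_n(B)|<V$. Hence $S_i,T_i\geq0$ and $S_i+T_i<7V<W$. Also $g^{2\delta}<W$. So $r=P(n,b,g)$ is nonnegative and the $P_j$ are its digits in base $W$. Writing $\sigma$ for the number of ones in a binary expansion, we obtain
\[
\sigma(r)=5\log_2W-\sum_{i=1}^2\bigl(\sigma(S_i)+\sigma(T_i)-\sigma(S_i+T_i)\bigr).
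\]
The $i$-th summand is the number of carries in the binary addition of $S_i$ and $T_i$. It is zero exactly when $S_i$ and $T_i$ are \emph{disjoint}, meaning that they have no binary one in a common position. By Kummer's theorem, the exponent of $2$ in $C_r$ is $\sigma(r)$. Therefore $b^{5\kappa}\mid C_r$ if and only if both pairs are disjoint. In that case $r\geq W^5-1\geq b$.

Consider the first pair. The number $T_1$ has a one in every position up to and including that of $G$, except for the $\log_2b$ positions starting at each $B^{e_i}$. If $g<0$, then $G<S_1<2G$, so $S_1$ has a one in the position of $G$. If $g\geq0$, the ones of $S_1$ are those of $g$ and that of $2G$. So $S_1$ and $T_1$ are disjoint if and only if $g=\sum_iz_iB^{e_i}$ with integers $0\leq z_i<b$. Such a $g$ satisfies $0\leq g<bB^{e_\nu}\leq b^{\gamma-1}$.

For such a $g$, Eqn.~(\ref{digits}) gives
\[
S_2=\Bigl(B^\ell+2\sum_{j<\ell}c_jB^j\Bigr)+2B^\ell(c_\ell+BM)
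\]
for some integer $M$. Since $2|c_j|\leq B-1$, the first bracket lies strictly between $0$ and $2B^\ell$. The binary digits of $S_2$ in the positions where $T_2$ has ones therefore spell $c_\ell\bmod B$. So $S_2$ and $T_2$ are disjoint if and only if $c_\ell=0$, that is, $D_\A(n,z_1,\ldots,z_\nu)=0$. Both claims now follow from~(\ref{dprm}).
\end{proof}

\subsection{Proof of Theorem~\ref{threeThm}}

\begin{proof}
We start with an outline. We extract $C_r$ from the generating function $\sum_jC_j\xi^j=(1-4\xi)^{-1/2}$. This device is used in \cite{JM82} and by Sun \cite{Su26a}, who also merges it with the test that $b$ is a power of two. Our unknowns will be $x,y,z$, and none of $r,b,g$ receives an unknown of its own. Instead, $r$ and $b$ are rational functions of $x$ and $y$, and $g$ is the remainder left when $z$ is subtracted from a suitable large number. An approximate test of the equation $P(n,b,g)=r$ forces it to hold exactly, at first only in rational numbers. The shape of the leading coefficient of $P$ then forces all the integrality conditions at once.

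\medskip\noindent{\bf The inequality} -
Take $P,\gamma,\kappa,h$ from Lemma~\ref{coding}. Let $d$ be the total degree of $P$, and put $K=5\kappa$ and $L=K+d$. Let $h'(n)$ be the sum of $h(n)$, the absolute values of the coefficients of $P(n,\cdot,\cdot)$, and a large integer $x_0$. The constant $x_0$ is independent of $n$ and is chosen below. For $x,y,z\in\N$ with $x$ odd, define the rational numbers
\[
r=\frac yx,\qquad b=(x-1-2r^2)^2,\qquad\Psi=\frac{4^y\,2^x}{2^x-4}.
\]
If $b\neq0$, define also
\[
Z=b^K\Bigl(z+b^L+(2^x/b)^L\Bigr)>0,\qquad\tilde g=\frac{\Psi-Z^2}{2b^KZ}.
\]
We claim that $n\in\A$ if and only if there are such $x,y,z$ with $b\ne0$ and
\begin{equation}\label{mainineq}
\Bigl(\frac{h'(n)}b\Bigr)^2+\Bigl(\frac bx\Bigr)^2+\Bigl(\frac{4\tilde g}{b^\gamma}\Bigr)^2+2^x\bigl(P(n,b,\tilde g)-r\bigr)^2<1.
\end{equation}

\medskip\noindent{\bf Estimates used in both directions} -
Assume that $h'(n)<b<x$. The implied constants below depend only on $d$, $\gamma$ and $\kappa$. From $|x-1-2r^2|<\sqrt x$ we get $r<\sqrt x$. From $1<b<2^x$ we get $Z\geq2^x$. The coefficients of $P(n,\cdot,\cdot)$ are less than $x$ in absolute value, so
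\begin{equation}\label{lipschitz}
|P(n,b,g_1)-P(n,b,g_2)|\leq x^{O(1)}|g_1-g_2|\qquad\text{for real }g_1,g_2\in[-b^\gamma,b^\gamma].
\end{equation}
Put $\Phi=\sqrt\Psi=\sum_{j\geq0}C_j2^{y-jx}$. Let $\rho=\lfloor r\rfloor$ and $s=(\rho+1)x-y$, so that $1\leq s\leq x$. Let $I=\sum_{j\leq\rho}C_j2^{y-jx}$, which is an integer. Since $C_j\leq4^j$,
\begin{equation}\label{series}
\Phi=I+C_{\rho+1}2^{-s}+\eta,\qquad C_{\rho+1}\leq2^{O(\sqrt x)},\qquad0\leq\eta\leq2^{-x+O(\sqrt x)}.
\end{equation}
Finally, put $g^*=(\Phi-Z)/b^K$. Then
\begin{equation}\label{gstar}
\tilde g=g^*\,\frac{\Phi+Z}{2Z}=g^*+\frac{b^K(g^*)^2}{2Z}.
\end{equation}

\medskip\noindent{\bf If $n\in\A$, then the inequality has a solution} -
Let $b$ tend to infinity through powers of $4$, and take $g$ and $r$ from part 2 of Lemma~\ref{coding}. Put $x=2r^2+1+\sqrt b$ and $y=rx$. Then $x$ is odd, and the above definitions return these same values of $r$ and $b$. Since $r\geq b$, the first two terms of~(\ref{mainineq}) tend to $0$.

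We have $s=x$ and $I\equiv C_r\pmod{2^x}$. For large $b$ we also have $b^K\mid2^x$, and therefore $b^K\mid I$. Thus
\[
z=I/b^K-g-b^L-(2^x/b)^L
\]
is an integer. It is positive for large $b$, because $I\geq2^{rx}$ and $r\to\infty$. With this choice $Z=I-b^Kg$, so $g^*=g+(\Phi-I)/b^K$. By~(\ref{series}) and~(\ref{gstar}), $|\tilde g-g|\leq2^{-x+O(\sqrt x)}$. As $0\leq g\leq b^{\gamma-1}$, the third term of~(\ref{mainineq}) tends to $0$. By~(\ref{lipschitz}) and $P(n,b,g)=r$, the fourth term is at most $2^{-x+O(\sqrt x)}$. So~(\ref{mainineq}) holds for large $b$.

\medskip\noindent{\bf From the inequality to an exact equation} -
Conversely, suppose that~(\ref{mainineq}) holds. Then $x_0<h'(n)<b<x$, so the estimates apply and $x$ is as large as we please. We have $|\tilde g|<b^\gamma/4$ and $(\Phi+Z)/(2Z)\geq\frac12$. Hence~(\ref{gstar}) gives first $|g^*|<b^\gamma/2$, and then $|\tilde g-g^*|\leq2^{-x}x^{O(1)}$.

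We do not yet know that $x$ divides $y$, so $s$ may be small. Define
\[
\Phi_0=\begin{cases}I+C_{\rho+1}2^{-s}&\text{if }s\leq x/(4d),\\ I&\text{otherwise,}\end{cases}
\]
and consider the rational number
\begin{equation}\label{gdef}
g=\frac{\Phi_0-Z}{b^K}=\frac{\Phi_0}{b^K}-z-b^L-\Bigl(\frac{2^x}b\Bigr)^L.
\end{equation}
We have $|g-g^*|\leq|\Phi-\Phi_0|$, which is less than $1$ for large $x$ by~(\ref{series}). Thus $|g|<b^\gamma$. Note that $b=t^2/x^4$ for the integer $t=x^3-x^2-2y^2$, and that $t^2<x^5$. So the denominators of $r$, $b$ and $1/b$ are at most $x^5$.

Let $\Theta=P(n,b,g)-r$. We bound it using $|P(n,b,\tilde g)-r|<2^{-x/2}$ together with~(\ref{lipschitz}) and~(\ref{series}).
\begin{itemize}
\item If $s\leq x/(4d)$, then $|\Theta|\leq2^{-x/2}+2^{-x+O(\sqrt x)}$, and the denominator of $\Theta$ is at most $2^{ds}x^{O(1)}\leq2^{x/4}x^{O(1)}$.
\item If $s>x/(4d)$, then $|\Theta|\leq2^{-x/(4d)+O(\sqrt x)}$, and the denominator of $\Theta$ is at most $x^{O(1)}$.
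\end{itemize}
In both cases the product of $|\Theta|$ and its denominator is less than $1$ for large $x$. We fix $x_0$ so that all these assertions for large $x$, and also $x^K\leq2^x$, hold whenever $x>x_0$. Then
\begin{equation}\label{exact}
P(n,b,g)=r.
\end{equation}

\medskip\noindent{\bf From the exact equation to $n\in\A$} -
Let $v$ be the $p$-adic valuation for an odd prime $p$. By the definition of $b$,
\begin{equation}\label{valr}
v(r)<0\quad\text{implies}\quad v(b)=4v(r).
\end{equation}
Suppose that $m=|v(b)|>0$. Exactly one of the last two terms of~(\ref{gdef}) has valuation $-Lm$. Since $\Phi_0\in\Z[\frac12]$, the other three terms have valuation at least $-Km>-Lm$. Hence $v(g)=-Lm$.

Expand $P(n,b,g)-r$ in powers of $g$, and let $e$ be its degree in $g$. By~(\ref{valr}) we have $v(r)\geq-m$, so every coefficient has valuation at least $-dm$. The leading coefficient $1-b^\kappa$ has valuation at most $0$, because $v(b)\neq0$. So the leading term has valuation at most $-eLm$, whereas every other term has valuation at least $-dm-(e-1)Lm>-eLm$. This contradicts~(\ref{exact}).

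Therefore $v(b)=0$ for every odd prime, and then $v(r)\geq0$ by~(\ref{valr}). As $x$ is odd, $r=y/x$ is an integer. So $b$ is an integer with no odd prime factor and with $b>h(n)\geq8$; in particular, it is an even power of two. Moreover $s=x$, and hence $\Phi_0=I$.

By~(\ref{gdef}), the denominator of $g$ is a power of two. By~(\ref{exact}) and the rational root theorem, it divides the odd number $1-b^\kappa$. So $g$ is an integer. Since $b\mid2^x$, Eqn.~(\ref{gdef}) now shows that $b^K\mid I$. We have $I\equiv C_r\pmod{2^x}$, and $b^K\mid2^x$ because $b^K<x^K\leq2^x$. Thus $b^K\mid C_r$, and part 1 of Lemma~\ref{coding} gives $n\in\A$. This proves the claim.

\medskip\noindent{\bf Passing to automata} -
With $t=x^3-x^2-2y^2$ as before, the expression $Z^*=x^{4(K+L)}t^{2L}Z$ expands to an integer polynomial in $x,y,z,2^x$. Put $\Delta=2x(2^x-4)\,t\,Z^*$. For odd $x$, we have $\Delta\neq0$ if and only if $b\neq0$.

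Write the left side of~(\ref{mainineq}) as $R_1^2+R_2^2+R_3^2+2^xR_4^2$. For some fixed $J\geq1$, each $\Delta^JR_i$ expands to an integer polynomial $R_i'$ in $n,h'(n),x,y,z,2^x,2^y$. Define
\[
E_n=(R_1')^2+(R_2')^2+(R_3')^2+2^x(R_4')^2-\Delta^{2J}.
\]
If $\Delta=0$ then $E_n\geq0$. If $\Delta\ne0$, then $E_n<0$ is equivalent to~(\ref{mainineq}). Substituting $x=2x'+1$, we obtain an integer-valued family $(E_n)$ in $(x',y,z)\in\N^3$, such that $E_n$ takes a negative value if and only if $n\in\A$.

The function $2E_n+1$ is never zero, and is negative exactly where $E_n$ is. We apply Lemma~\ref{realise}, with $D$ large, to $(2E_n+1)$ for the relations $<$ and $\leq$, and to $(-2E_n-1)$ for $>$ and $\geq$. For equality we apply it to $(E_n+1+z')$, where $z'$ is a fourth natural variable.
\end{proof}

\subsection{Proof of Corollary~\ref{binCor}}

\begin{proof}
Let $\pfa$ be one of the automata constructed above, with matrices $M_1,\ldots,M_k$. Put $c_i=a$ for odd $i$ and $c_i=b$ for even $i$. The binary PFA $\pfa'$ has $k$ layers, each a copy of the states of $\pfa$ with the same final states. It starts in layer $1$ with the initial distribution of $\pfa$. In layer $i$, the letter $c_i$ acts as $M_i$. The other letter moves each state, with probability $1$, to its copy in layer $\min\{i+1,k\}$. Both matrices are upper-triangular.

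The current layer is determined by the input. So each binary word $w$ determines a word $\pi(w)$ over $\{1,\ldots,k\}$, which lists the matrices applied and satisfies $|\pi(w)|\leq|w|$. The accepting runs of $\pfa'$ on $w$ correspond bijectively to those of $\pfa$ on $\pi(w)$, with the same probabilities. Hence the degree of ambiguity does not increase, and every value of $f_{\pfa'}$ is a value of $f_\pfa$. Conversely, $\pi(c_1^{x_1}c_2^{x_2+1}\cdots c_k^{x_k+1})$ has Parikh vector $(x_1,\ldots,x_k)$. Since $\pfa$ is commutative, $f_{\pfa'}$ takes every value of $f_\pfa$ on the language $c_1^*\cdots c_k^*$. For $k=3$ this language is $a^*b^*a^*$.
\end{proof}

\section{Conclusion}\label{concSec}

Each of our two theorems leaves one case open, and Lemma~\ref{realise} shows that a decision procedure for either would have further consequences.

The first case is linear ambiguity with the relations $>$ and $\geq$. Our proof needs an upper bound on the length of the word. For these relations that bound becomes a negative linear term, which costs quadratic ambiguity in Lemma~\ref{realise}. On the other hand, the lemma realises every purely exponential function with linear ambiguity. An algorithm for $\geq$ would thus decide every purely exponential equation $F=0$, by testing $-F^2\geq0$. An algorithm for $>$ would decide containment between two finitely ambiguous PFA. Indeed, \cite{DJ18} reduces that problem to asking whether one of finitely many purely exponential functions takes a positive value, and leaves its decidability open.

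The second case is that of polynomially ambiguous commutative PFA over two letters. By Lemma~\ref{realise}, an algorithm for it would decide Diophantine equations in two natural unknowns, which to our knowledge is an open problem. It would also be interesting to know how few letters suffice in Theorem~\ref{ambThm}, where we have made no attempt to keep the alphabet small.

\begin{thebibliography}{99}

\bibitem{Ba75} A.~Baker. \emph{Transcendental Number Theory}. Cambridge University Press, 1975.

\bibitem{Be19} P.~C. Bell. Polynomially ambiguous probabilistic automata on restricted languages. arXiv:1902.09407. Preliminary version in ICALP 2019.

\bibitem{BS23} P.~C. Bell and P.~Semukhin. Decision questions for probabilistic automata on small alphabets. \emph{Logical Methods in Computer Science}, 19(4:36), 2023.

\bibitem{DJ18} L.~Daviaud, M.~Jurdzi\'nski, R.~Lazi\'c, F.~Mazowiecki, G.~A. P\'erez and J.~Worrell. When are emptiness and containment decidable for probabilistic automata? \emph{Journal of Computer and System Sciences}, 119:78--96, 2021. arXiv:1804.09077.

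\bibitem{FR17} N.~Fijalkow, C.~Riveros and J.~Worrell. Probabilistic automata of bounded ambiguity. In \emph{CONCUR}, 2017.

\bibitem{GS04} F.~Grunewald and D.~Segal. On the integer solutions of quadratic equations. \emph{Journal f\"ur die reine und angewandte Mathematik}, 569:13--45, 2004.

\bibitem{Jo82} J.~P. Jones. Universal Diophantine equation. \emph{Journal of Symbolic Logic}, 47(3):549--571, 1982.

\bibitem{JM82} J.~P. Jones and Yu.~V. Matiyasevich. Exponential Diophantine representation of recursively enumerable sets. In \emph{Proceedings of the Herbrand Symposium, Logic Colloquium '81}, pages 159--177. North-Holland, 1982.

\bibitem{Mat} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Paz} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem{Ph87} T.~Pheidas. An undecidability result for power series rings of positive characteristic. \emph{Proceedings of the American Mathematical Society}, 99(2):364--366, 1987.

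\bibitem{Ra63} M.~O. Rabin. Probabilistic automata. \emph{Information and Control}, 6:230--245, 1963.

\bibitem{Ro24} G.~Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. arXiv:2412.05198, 2024.

\bibitem{Su26a} Z.-W. Sun. On Hilbert's tenth problem over the integers with few unknowns. arXiv:2609.01594, 2026.

\bibitem{Su26b} Z.-W. Sun. 27 unknowns for Hilbert's tenth problem over the rationals. arXiv:2610.20691, 2026.

\end{thebibliography}

\end{document}
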